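\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand\Res{\mathrm{Res}}
\newcommand\EF{\mathrm{EF}}
\newcommand\PV{\mathrm{PV}}
\newcommand\nimpres{\mathrm{NImp}_{\Res}}
\newcommand\seq{\longrightarrow}
\newcommand\Krajicek{Kraj\'{\i}\v{c}ek}

\title{Narrow implicit proofs by backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A narrow implicit proof is a possibly exponentially long sequence of short
lines, described by a circuit and accompanied by a certificate that the
description is correct. Pudl\'ak and Thapen proved that the quantified
propositional calculus $G_{i+1}$ is equivalent to narrow implicit $G_i$ for
$i\ge1$, using cut-elimination, and that $G_1$ is equivalent to implicit
resolution, using a witnessing theorem. We obtain both results from one short
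backtracking construction, which needs neither tool.
\end{abstract}

\section{Introduction}\label{sec:intro}

\Krajicek's implicit proofs~\cite{Kra04} let a circuit stand in for a proof
that is too long to write out. We are concerned with the \emph{narrow} version,
in which the circuit receives the address of a line and outputs that whole
line. For a proof system $Q$, a proof in $\nimpres(Q)$ is such a circuit
together with a resolution proof that it describes a correct $Q$-proof.

Let $G_i$ be the fragment of the quantified propositional calculus that reasons
with $\Sigma^q_i$ formulas~\cite{KP90}. We write $P\le_p Q$ if $P$-proofs of
quantifier-free tautologies can be translated into $Q$-proofs in polynomial
time, and $P\equiv_p Q$ if this holds both ways. Our aim is a simpler proof of
the following result.

\begin{theorem}[Pudl\'ak and Thapen~\cite{PT26}]\label{the:main}
For every $i\ge1$ we have $G_{i+1}\equiv_p\nimpres(G_i)$. Moreover
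$G_1\equiv_p\nimpres(\Res)$.
\end{theorem}

The substance of the theorem is the construction of implicit proofs. For
$i\ge1$, the argument in~\cite{PT26} unfolds the given proof into a tree,
renames its variables, moves to an auxiliary calculus, eliminates cuts by a
method of Buss~\cite{Buss15}, and finally removes a substitution rule
introduced along the way. For resolution it uses a separate argument, based on
the formalized PLS witnessing theorem for $T^1_2$~\cite{BK94,BB09}. Fleming,
Grosser, Pitassi and Robere~\cite{FGPR26} found the resolution case
independently, also by way of that witnessing theorem.

We use the given $G_{i+1}$ proof as a strategy for catching a liar, who claims
to have a falsifying assignment and answers questions about $\Pi^q_{i+1}$
sentences. We then play the liar ourselves. We call a universal sentence true
until we come across a counterexample to it, at which point we go back and
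change that answer. Only $\Sigma^q_i$ sentences ever need to be remembered.
Each possible state of this process is a line of the implicit proof, and the
lexicographic order on answers is the order of the lines.

These ideas have a history. Proofs are treated as strategies against a liar by
Pudl\'ak and Buss~\cite{PB95}. Optimizing a sequence of witnessed oracle
answers lexicographically is a standard device in bounded arithmetic
\cite{Buss90}, and is related to PLS witnessing. Our backward steps do the job
of the extra edges added to a proof tree in \cite{Kra94,Buss15,PT26}. Keeping
only the false lines, to get a resolution refutation, follows
\cite{PT26,FGPR26}. What we add is the observation that one can define the
implicit proof directly from the strategy, for all $i$ at once.

\bigskip

The paper is organized as follows. Section~\ref{sec:systems} fixes the calculi
and states the two results that we import, a prenex normal form for explicit
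proofs and the usual link between bounded arithmetic and propositional proofs.
Section~\ref{sec:implicit} treats implicit proofs in general, along the lines
of \cite{Kra04,Wang13,PT26}, and includes the easy half of
Theorem~\ref{the:main}.

\begin{lemma}\label{lem:easy}
$\nimpres(G_i)\le_p G_{i+1}$ for $i\ge1$, and $\nimpres(\Res)\le_p G_1$.
\end{lemma}

The backtracking construction is in Section~\ref{sec:main}, where we deduce

\begin{theorem}\label{the:Gi}
$G_{i+1}\le_p\nimpres(G_i)$ for $i\ge1$.
\end{theorem}

In Section~\ref{sec:res} a few more lines give

\begin{theorem}\label{the:res}
$G_1\le_p\nimpres(\Res)$.
\end{theorem}

These three statements together are Theorem~\ref{the:main}.

\section{Proof systems}\label{sec:systems}

\subsection{Resolution}

A resolution refutation lists the clauses of a CNF $F$ and then derives the
empty clause by the resolution and weakening rules. Clauses mention only
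variables of $F$, and none of them twice. Here and in the sequent calculus,
repeating a line counts as weakening.

When comparing $G_1$ with a refutation system we take tautologies in the form
$\neg F$, with $F$ a nonempty CNF. Other tautologies are handled as usual by
Tseitin's encoding, which $G_1$ can introduce and remove in polynomial time.

\subsection{The systems $G$ and $G_i$}

The system $G$ is the daglike sequent calculus for quantified Boolean formulas.
Cedents are multisets. It has axioms $\Gamma,A\seq\Delta,A$, the weakening,
contraction and cut rules, the usual rules for connectives, the rules
\[
\forall\text{-left: }
\frac{\Gamma,B(\beta)\seq\Delta}{\Gamma,\forall x\,B(x)\seq\Delta}
\qquad\qquad
\forall\text{-right: }
\frac{\Gamma\seq\Delta,B(a)}{\Gamma\seq\Delta,\forall x\,B(x)}
\]
and their duals for $\exists$. The \emph{term} $\beta$ is a quantifier-free
formula, and the \emph{eigenvariable} $a$ does not occur in the conclusion. We
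use constants $0,1$ with axioms $0\seq$ and $\seq1$. In a language without
constants, read them as $q\wedge\neg q$ and $q\vee\neg q$ for a reserved
variable~$q$, and replace these two axioms by their proofs.

In $G_i$ all formulas must be $\Sigma^q_i$. A formula is \emph{prenex
$\Sigma^q_i$} if it consists of $i$ alternating, possibly empty, blocks of
quantifiers, the first existential, followed by a quantifier-free formula.
Prenex $\Pi^q_i$ is dual.

\begin{fact}[Je\v r\'abek and Nguyen~\cite{JN11}]\label{fact:prenex}
For $j\ge1$, the system $G_j$ is polynomially equivalent to its restriction in
which all cut formulas are prenex $\Sigma^q_j$, and also to its restriction in
which they are all prenex $\Pi^q_j$. Here the unrestricted system may cut on
any formula in $\Sigma^q_j\cup\Pi^q_j$.
\end{fact}

If the end-sequent is quantifier-free and unused lines are deleted, then by the
subformula property the restriction on cut formulas holds for all formulas in
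the proof.

Definitions of $G_i$ vary. In~\cite{PT26} formulas are required to be ``weakly
prenex'', while other authors allow all of $\Sigma^q_i\cup\Pi^q_i$. Our proof
covers all these versions. The implicit proofs that we build use only prenex
$\Sigma^q_i$ formulas, and Lemma~\ref{lem:easy} is proved for the most liberal
version.

\subsection{Some short derivations}

A \emph{sentence} is a prenex formula without free variables. If $A$ is a
sentence $\forall x\,B(x)$ or $\exists x\,B(x)$, we write $A_0$ and $A_1$ for
$B(0)$ and $B(1)$. The \emph{Tarski sequents} of a sentence $A$ are
\[
\begin{array}{ll}
A\seq A_0,\quad A\seq A_1,\quad A_0,A_1\seq A
  &\text{if $A$ begins with $\forall$,}\\
A_0\seq A,\quad A_1\seq A,\quad A\seq A_0,A_1
  &\text{if $A$ begins with $\exists$,}\\
\seq A &\text{if $A$ is quantifier-free and true,}\\
A\seq  &\text{if $A$ is quantifier-free and false.}
\end{array}
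\]
For an assignment $\alpha$ to variables $p_1,\dots,p_n$, let $K_\alpha$ be the
sequent
\[
\{p_j:\alpha_j=1\}\seq\{p_j:\alpha_j=0\},
\]
which says that $\alpha$ is not the actual assignment. For fixed $i\ge0$, call
a $G$ proof of a quantifier-free formula \emph{normal} if all its formulas are
prenex $\Pi^q_{i+1}$ and all its terms are variables or constants.

\begin{lemma}\label{lem:short}
We can construct in polynomial time
\begin{enumerate}
\item[(a)] from a quantifier-free $\phi$ and an assignment $\alpha$ satisfying
it, a quantifier-free proof of $K_\alpha$ with $\phi$ added to the succedent;
\item[(b)] from a Tarski sequent of a prenex $\Sigma^q_i$ sentence, a proof of
it using only prenex $\Sigma^q_i$ formulas;
\item[(c)] from a $G_{i+1}$ proof of a quantifier-free $\phi$, a normal proof
of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), go through the subformulas $\psi$ of $\phi$, deriving $K_\alpha$ with
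$\psi$ added on the right if $\psi(\alpha)=1$ and on the left otherwise. The
same procedure gives (b) for quantifier-free sentences.

Now let $B(x)$ be prenex and $\beta$ quantifier-free, and consider
\[
\begin{array}{ll}
\beta,B(\beta)\seq B(1), \qquad & B(\beta)\seq B(0),\beta,\\
\beta,B(1)\seq B(\beta), & B(0)\seq B(\beta),\beta.
\end{array}
\]
For quantifier-free $B$ these are derived by induction on subformulas. In
general, derive them for the matrix of $B$, with fresh free variables in place
of the bound ones. Then restore the quantifiers from the inside out, each on
both sides, applying the rule with an eigenvariable second. Cutting on $\beta$
gives
\begin{equation}\label{eq:cases}
B(\beta)\seq B(0),B(1)\qquad\text{and}\qquad B(0),B(1)\seq B(\beta).
\end{equation}
In these proofs every term is a variable, and every formula is prenex with a
prefix that is a final segment of the prefix of~$B$.

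For (b), each remaining Tarski sequent follows by one quantifier rule, either
from an axiom or from~\eqref{eq:cases} with $\beta$ a variable.

For (c), first apply Fact~\ref{fact:prenex}. Then replace each
$\forall$-left inference with term $\beta$ by a cut with the second sequent
in~\eqref{eq:cases}, two $\forall$-left inferences with terms $0$ and $1$, and
a contraction. Treat $\exists$-right dually.
\end{proof}

\subsection{Bounded arithmetic}

We use Buss's theories $S^1_2$ and $T^j_2$~\cite{Buss86}, with a $\PV$ symbol
for each polynomial-time algorithm. The theory $T^j_2$ proves induction for
$\Pi^b_j$ formulas. In $S^1_2$ we need only induction of polynomial length on
polynomial-time properties. For example, this verifies the constructions in
Lemma~\ref{lem:short}(a) and~(b). We will not need to formalize~(c).

\begin{fact}[\cite{Cook75,Buss86,KP90}; see {\cite[Chapter 9]{Kra95}}]
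\label{fact:refl}
Let $g$ be a $\PV$ function. If $S^1_2$ proves that $g(x)$ is a quantifier-free
tautology for every $x$, then an extended Frege $(\EF)$ proof of $g(x)$ can be
found from $x$ in polynomial time. For $j\ge1$ the same holds with $T^j_2$ and
$G_j$ in place of $S^1_2$ and $\EF$.
\end{fact}

This is the familiar theorem that $\EF$ and $G_j$ simulate every proof system
whose soundness is provable in the corresponding theory, applied to Frege
extended by declaring each $x$ to be a proof of $g(x)$.

\section{Narrow implicit proofs}\label{sec:implicit}

Let $Q$ be $G_i$ or resolution. The \emph{goal} is the sequent $\seq\phi$ in
the first case, and the empty clause in the second, where $\phi$ is $\neg F$.
Consider a circuit $C$ which maps each address $t\in\{0,1\}^\ell$ to a line,
the name of a rule and the addresses of the premises. Its \emph{checker} is a
circuit $D$ with input $t$, which runs copies of $C$ on $t$ and on the other
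addresses it needs. It accepts if line $t$ follows by the named rule from
premises with smaller addresses and the last line is the goal. For resolution,
the initial lines must instead be the clauses of~$F$.

The CNF $\neg\gamma_{C,\phi}$ has a variable for each input and gate of $D$. It
consists of the clauses defining the gates and a unit clause saying that $D$
rejects. A \emph{$\nimpres(Q)$ proof} of $\phi$ is a circuit $C$ together with
a resolution refutation of $\neg\gamma_{C,\phi}$.

\subsection{$G_{i+1}$ simulates narrow implicit $G_i$}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
By Fact~\ref{fact:refl} it suffices to prove the soundness of the implicit
system in $T^{i+1}_2$, where $i=0$ for resolution. Already $S^1_2$ proves that
explicit resolution refutations are sound, so we know that the checker accepts
every address. Truth of $\Sigma^q_i$ and $\Pi^q_i$ formulas has $\Sigma^b_i$
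and $\Pi^b_i$ definitions, for which the theory proves that the axioms are
valid and the rules preserve validity~\cite{KP90}. Each line is an output of
$C$, so it has polynomial size, and
\begin{center}
``every line with address at most $t$ is true under every assignment''
\end{center}
is a $\Pi^b_{i+1}$ property of $t$. Induction on $t$ shows that $\phi$ is a
tautology. For resolution, fix an assignment satisfying $F$ and show by
$\Pi^b_1$ induction that it satisfies all lines, including the empty clause.
\end{proof}

\subsection{From bounded arithmetic to implicit proofs}

It is convenient to describe a long proof in larger steps. An \emph{outline} of
a $Q$-proof consists of
\begin{itemize}
\item a set $R$ of binary strings of a common length;
\item for each $r\in R$, a line $L_r$ and a $Q$-derivation of it from lines
$L_s$ with $s\in R$ and $s<r$ (and, for resolution, from clauses of $F$);
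\item a distinguished member of $R$ whose line is the goal.
\end{itemize}
The next lemma combines an observation of \Krajicek~\cite{Kra04} with a trick
of Wang~\cite{Wang13}, much as in~\cite{PT26}.

\begin{lemma}\label{lem:outline}
Suppose that each normal proof $\pi$ of a formula $\phi$ determines an outline
of a $Q$-proof of $\phi$. Suppose that polynomial-time algorithms, given $\pi$,
find the distinguished member, decide membership in $R$, and compute from $r$
the derivation of $L_r$ with the indices of its hypotheses. If $S^1_2$ proves
that these algorithms describe an outline for every normal $\pi$, then
$G_{i+1}\le_p\nimpres(Q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:short}(c) we may start from a normal proof $\pi$. Pad all the
derivations, by repetition, to the same polynomial number of lines. List them
in order of $r$, filling the block of each $r\notin R$ with copies of an axiom
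or of the first clause of $F$. For resolution, put the clauses of $F$ in front.
At the end, repeat the goal until the number of lines is a power of two. Any
line of the result, with its rule and the addresses of its premises, is
computable from its address in polynomial time.

So from $\pi$ we can compute a circuit $C$ describing this proof, and $S^1_2$
proves that $\gamma_{C,\phi}$ is a tautology whenever $\pi$ is normal. Apply
Fact~\ref{fact:refl} to the function that returns $\gamma_{C,\phi}$ on such
inputs and $1$ on all others. We get an $\EF$ proof of $\gamma_{C,\phi}$, and
hence an extended resolution refutation of $\neg\gamma_{C,\phi}$.

Regard the extension variables as further gates, enlarging the checker $D$ to a
circuit $E$ with the same input. We then have a resolution refutation $\Pi$ of
the gate clauses of $E$ together with ``$D$ rejects''. Let $C'$ be $C$ with an
idle copy of $E$ attached to its input, so that no output depends on the new
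gates. The checker of $C'$ is $D$ plus idle gates, and these include a copy
$E'$ of $E$ reading~$t$. From $\neg\gamma_{C',\phi}$, resolution derives that
each gate of $D$ equals its counterpart in $E'$, going through the gates in
order with constantly many steps for each. It thus derives that the copy of $D$
inside $E'$ rejects, and finishes with a copy of $\Pi$. This refutation and
$C'$ form the required proof.
\end{proof}

\section{Backtracking}\label{sec:main}

Fix $i\ge0$ and a normal proof $\pi$ of a formula $\phi(p_1,\dots,p_n)$.
Everything in this section and the next takes place in $S^1_2$, with $\pi$ as a
parameter. In particular we do not assume that $\phi$ is a tautology.

\subsection{Catching a liar}

A \emph{query} is one of the variables $p_j$ or a prenex $\Pi^q_{i+1}$
sentence. An adversary answers queries with $0$ or $1$, in any way at all. The
answers \emph{violate} a sequent if every formula on its left has received the
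answer $1$ and every formula on its right has received the answer $0$. The
\emph{basic} sequents are the Tarski sequents of prenex $\Pi^q_{i+1}$
sentences, and the sequents $K_\alpha$ with $\phi(\alpha)=1$.

\begin{lemma}\label{lem:liar}
There is a deterministic polynomial-time algorithm $M$ which, given $\pi$, asks
a sequence of distinct queries and, whatever the answers, outputs a basic
sequent that they violate.
\end{lemma}

\begin{proof}
The algorithm stores all answers and looks them up instead of asking again. It
first asks $p_1,\dots,p_n$, obtaining an assignment $\alpha$. If
$\phi(\alpha)=1$ it outputs $K_\alpha$. Suppose that $\phi(\alpha)=0$.

To \emph{inspect} a sentence $A$, the algorithm asks $A$, and also $A_0$ and
$A_1$ if $A$ is quantified. If a Tarski sequent of $A$ is now violated, it
outputs that sequent and halts. So we may assume that the answer to an
inspected $A$ is its truth value if $A$ is quantifier-free, and otherwise is
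the minimum (for $\forall$) or maximum (for $\exists$) of the answers to $A_0$
and $A_1$.

The algorithm walks backwards through $\pi$. It maintains a sequent $S$ of
$\pi$ and an assignment $\sigma$ to the free variables of $\pi$ such that the
substitution instance $S[\sigma]$ is violated and all its sentences have been
inspected. To begin, it takes the end-sequent and any $\sigma$ extending
$\alpha$, and inspects $\phi[\sigma]$.

Such an $S$ cannot be an axiom. The algorithm inspects every sentence in
$P[\tau]$, for each premise $P$ of $S$ and each $\tau$ that agrees with
$\sigma$ except possibly on the eigenvariable of the inference. One of these
sequents $P[\tau]$ is violated, as we see by checking the rules.
\begin{itemize}
\item For weakening and contraction this is clear. For a cut, the answer to the
cut formula selects the premise.
\item For a connective rule the principal formula is quantifier-free, because
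it is prenex. So the answers to the principal and auxiliary formulas are their
truth values, and the rule is sound.
\item For $\forall$-left, the principal sentence $A$ has answer $1$, and hence
so do $A_0$ and $A_1$. Since the term is a variable or a constant, the
auxiliary sentence is one of these two.
\item For $\forall$-right, the principal sentence $A$ has answer $0$, and hence
so does some $A_c$. Give the eigenvariable the value $c$. This does not affect
the side formulas.
\item The rules for $\exists$ are dual.
\end{itemize}
The algorithm moves to this $P$ and $\tau$. Each move goes to an earlier line
of $\pi$, so it must halt within $|\pi|$ moves. The invariant is a
polynomial-time property, so the induction is available in $S^1_2$.
\end{proof}

\subsection{Records}

Call a query \emph{small} if it is a variable or is prenex $\Sigma^q_i$, and
\emph{large} otherwise. A large query has the form
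$\forall x_1\dots\forall x_k\,\theta(x_1,\dots,x_k)$, where $k\ge1$ and
$\theta$ is prenex $\Sigma^q_i$ and does not begin with $\forall$. Its
\emph{instances} are the sentences $\theta(c_1,\dots,c_k)$ with
$c_1,\dots,c_k\in\{0,1\}$. The only instance of a small query is the query
itself. Thus all instances are small, and for large $A$,
\begin{equation}\label{eq:inst}
\text{the instances of $A$ are exactly those of $A_0$ and those of $A_1$.}
\end{equation}
Indeed, if $k=1$ then $A_0$ and $A_1$ are small, and if $k>1$ they are large.

A record is a partial run of $M$ in which every answer $0$ comes with an
alleged counterexample. Formally, a \emph{record} is a sequence
$r=(e_1,\dots,e_k)$ such that, for each $j\le k$,
\begin{itemize}
\item after the answers $e_1,\dots,e_{j-1}$, the algorithm $M$ asks a further
query $A^j$;
\item $e_j$ is either the symbol $*$, read as the answer $1$, or an instance of
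$A^j$, read as the answer $0$.
\end{itemize}
The sequent $S_r$ of the record is $\Gamma_r\seq\Delta_r$, where
\[
\Gamma_r\text{ lists the small $A^j$ with $e_j=*$},\qquad
\Delta_r\text{ lists the entries $e_j\ne*$}.
\]
It has only small formulas. A large query with answer $1$ contributes nothing
to it, and the sequent of the empty record is empty.

Let $m$ be a polynomial bound on the running time of $M$. The \emph{pattern} of
a record is its sequence of answers, padded to length $m$ with the digit $2$.
We code a record by a binary string of fixed polynomial length, consisting of
its pattern, at two bits per digit, followed by its entries. Codes can be
recognized in polynomial time by running $M$. We order records by their codes,
so a lexicographically smaller pattern means an earlier record.

Say that a sequent $S$ \emph{contains} $S'$ if every formula of $S'$ appears on
the same side of $S$. In that case $S$ follows from $S'$ by weakening and
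contraction.

\begin{lemma}\label{lem:records}
Given a record $r$, we can find in polynomial time one of the following:
\begin{enumerate}
\item[(a)] a small query $A$ and two earlier records with sequents
$\Gamma_r,A\seq\Delta_r$ and $\Gamma_r\seq\Delta_r,A$;
\item[(b)] an earlier record $s$ such that $S_r$ contains $S_s$;
\item[(c)] a basic sequent contained in $S_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run $M$ on the answers in $r=(e_1,\dots,e_k)$.

Suppose it asks another query $A$. Any one-step extension of $r$ is earlier
than~$r$, since a digit $2$ in the pattern becomes $0$ or $1$. If $A$ is small,
the records $(r,*)$ and $(r,A)$ give~(a). If $A$ is large, then $(r,*)$ has the
same sequent as $r$, which gives~(b).

Otherwise $M$ halts with a violated basic sequent $T$. If all formulas of $T$
are small, then $S_r$ contains $T$, which gives~(c). If not, then $T$ is a
Tarski sequent of a large sentence $A$, since the Tarski sequents of small
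sentences have only small formulas. So $T$ is
\[
A\seq A_0\qquad\text{or}\qquad A\seq A_1\qquad\text{or}\qquad A_0,A_1\seq A.
\]
The sentence on the right was answered $0$, so some instance $B$ of it is in
$\Delta_r$. By~\eqref{eq:inst}, $B$ is also an instance of a sentence on the
left. That sentence was answered $1$, so it is $A^j$ for some $j$ with
$e_j=*$. We backtrack to
\[
s=(e_1,\dots,e_{j-1},B).
\]
This is a record. It is earlier than $r$, because the patterns first differ at
position~$j$, where $1$ has become $0$. Its sequent is that of
$(e_1,\dots,e_{j-1})$ with $B$ added on the right, so it is contained in $S_r$.
This gives~(b).
\end{proof}

There is no induction over records here. The proof just examines one run
of~$M$, and so is available in $S^1_2$.

\subsection{Narrow implicit $G_i$}

\begin{proof}[Proof of Theorem~\ref{the:Gi}]
We give an outline and apply Lemma~\ref{lem:outline}. Let $R$ be the set of
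records and let $L_r$ be $\Gamma_r\seq\Delta_r,\phi$. The line of the empty
record is the goal. In case (a) of Lemma~\ref{lem:records}, we derive $L_r$
from two earlier lines by a cut. In case~(b), we derive it from $L_s$ by
weakening and contraction. In case~(c), the basic sequent has only small
formulas, so it is either some $K_\alpha$ with $\phi(\alpha)=1$ or a Tarski
sequent of a small sentence. We take the proof given by
Lemma~\ref{lem:short}(a) or~(b) and again weaken and contract. Every formula
used is prenex $\Sigma^q_i$.
\end{proof}

\section{Implicit resolution}\label{sec:res}

When $i=0$ the small sentences are quantifier-free, so we can evaluate them in
polynomial time and leave them out of the lines.

\begin{proof}[Proof of Theorem~\ref{the:res}]
Let $i=0$ and let $\phi$ be $\neg F$. Call a record $r$ \emph{live} if all
sentences in $\Gamma_r$ are true and all sentences in $\Delta_r$ are false. Let
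$R$ be the set of live records, and let $L_r$ be the clause
\[
\bigvee_{p_j\in\Gamma_r}\neg p_j\ \vee\bigvee_{p_j\in\Delta_r}p_j .
\]
No variable occurs twice in it, because $M$ never repeats a query. The empty
record is live and has the empty clause. For a live record $r$, consider the
cases of Lemma~\ref{lem:records}.

In case (a), if $A$ is a variable then both earlier records are live, and $L_r$
is the resolvent of their clauses. If $A$ is a sentence then one of them is
live, and its clause is $L_r$. In case~(b), $s$ is live and $L_r$ is a
weakening of $L_s$. In case~(c), the basic sequent cannot be a Tarski sequent,
since it would be a true sequent of quantifier-free sentences and $r$ is live.
So it is $K_\alpha$ for an assignment $\alpha$ that falsifies some clause
of~$F$, and $L_r$ is a weakening of that clause.

This is an outline of a resolution refutation of $F$, and
Lemma~\ref{lem:outline} applies.
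\end{proof}

Of course $\phi$ really is a tautology, so $M$ always halts after its first $n$
queries, and the proofs we have described just run through a truth table. As in
\cite[Section~6]{PT26}, the rest of the construction is there to make the
correctness of the circuit provable in $S^1_2$, which presumably cannot rule
out a falsifying assignment.

\end{document}
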